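\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\title{Counting lattices in positive characteristic:\\ a proof via level versus index.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
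\noindent
Salehi Golsefidy proved, under standard hypotheses, that a simply connected
simple group of higher rank over a local field of characteristic $p\ge5$ has
$x^{\Theta(\log x)}$ lattices of covolume at most $x$, up to automorphisms.
We give a short proof of his theorem. The main step is that the level of a
congruence subgroup is polynomially bounded by its index, which we prove by
averaging over the constituents of a permutation representation. Maximal
lattices are counted with one exact sequence that covers all types, and the
lattices in the lower bound are told apart by their trace rings.
\end{abstract}

\section{Introduction and statement of results.}

Fix a local field $K$ of characteristic $p\ge5$ and a simply connected,
absolutely almost simple $K$-group $\bG_0$ of $K$-rank at least $2$. Put
$G=\bG_0(K)$ and fix a Haar measure on it. Two lattices are \emph{equivalent}
if an abstract automorphism of $G$ carries one onto the other. We write
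$\rho_x(G)$ for the number of equivalence classes of lattices of covolume at
most $x$. Our purpose is to give a simpler proof of the main theorem of
\cite{SG}.

\begin{thm}[Salehi Golsefidy]\label{t:main}
There is $C=C(G)>0$ such that $\rho_x(G)\ge x^{C\log x}$ for all large $x$.
If CSP, MP and the Weil conjecture hold for the groups of the same absolute
type as $\bG_0$, then there is also $D=D(G)$ such that
$\rho_x(G)\le x^{D\log x}$ for all large $x$.
\end{thm}

\noindent
The hypotheses are recalled below. Burger, Gelander, Lubotzky and Mozes
\cite{BGLM} studied the counting problem for hyperbolic manifolds. Lubotzky
conjectured that, in general, counting all lattices gives the same type of
growth as counting the subgroups of a single lattice. This fails in
characteristic zero \cite{BL}, whereas Theorem~\ref{t:main} confirms it for
$G$. We know of no proof other than the one in \cite{SG}.

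For the upper bound one has to count the subgroups of a maximal lattice,
uniformly in that lattice. Following Lubotzky \cite{Lu} and Ab\'ert, Nikolov
and Szegedy \cite{ANS}, who treated split groups, the proof in \cite{SG} first
passes to subnormal subgroups by the Babai--Cameron--P\'alfy theorem. It then
passes to pro-$p$ groups, and finally to graded Lie algebras, which are
analysed with the commutation relations of Prasad and Raghunathan. We replace
all of these steps by the following statement. Here $P(\fa)$ is the principal
congruence subgroup of level $\fa$ and $N$ is the absolute norm (see
Section~\ref{s:prelim}).

\begin{thm}[Level versus index]\label{t:level}
Let $\bG$ be a simply connected, absolutely almost simple group over a global
field $k$ of characteristic $p\ge5$. For each $v$ in some set of places of
$k$, let $P_v\subseteq\bG(k_v)$ be a parahoric subgroup, and suppose that
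$P_v$ is hyperspecial for $v$ outside a finite set $S$. Then every open
subgroup $H$ of $P=\prod_vP_v$ contains $P(\fa)$ for an effective divisor
$\fa$ with
\[
N\fa\le (NS)^{c_0}\,[P:H]^{16},
\]
where $c_0$ depends only on $p$ and the absolute type of $\bG$.
\end{thm}

\noindent
In characteristic zero, level versus index lemmas are a standard tool for
counting subgroups; see \cite{Lu} and \cite[Lemma 4.3]{BL}. We have not found
Theorem~\ref{t:level}, or the averaging argument that proves it, in the
literature.

We also need to count maximal lattices. Let $m_x(G)$ be the number of their
equivalence classes with covolume at most $x$. Let $F(g)$ be the number of
isomorphism classes of global function fields of genus at most $g$ whose
constant field embeds in $K$.

\begin{thm}\label{t:max}
Assume the Weil conjecture for the absolute type of $\bG_0$. Then there is
$c_1=c_1(G)$ such that, for all large $x$,
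\[
m_x(G)\le x^{c_1}F(c_1\log x)\le x^{O(\log x)}.
\]
\end{thm}

\noindent
The estimate $\log F(g)=O(g\log g)$ of de Jong and Katz \cite{dJK} turns the
first inequality into the bound $x^{O(\log\log x)}$ of \cite{SG}. For
Theorem~\ref{t:main} the elementary estimate $\log F(g)=O(g^2)$ is enough.

The hypotheses concern simply connected groups $\bG$ over global function
fields $k$, with a place $v_0$ at which $\bG$ has rank at least $2$. The Weil
conjecture says that the Tamagawa number $\tau_k(\bG)$ is $1$. The congruence
subgroup property (CSP) says that the $\{v_0\}$-congruence kernel is finite.
The Margulis--Platonov conjecture (MP) says that each noncentral normal
subgroup of $\bG(k)$ is the preimage of an open normal subgroup of the product
of the compact groups among the $\bG(k_v)$. Since \cite{SG} was written,
Gaitsgory and Lurie have proved the Weil conjecture \cite{GL}, and a proof of
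MP has been announced in \cite{Op}. We use neither work, and keep the
hypotheses of \cite{SG}.

\subsection{Outline of the argument.}

As in \cite{SG}, we rely on arithmeticity, strong approximation, Prasad's
volume formula and Harder's vanishing theorem, and we count maximal lattices
and their subgroups separately. No result proved in \cite{SG} is used.

\begin{enumerate}
\item An irreducible representation of $P_v$ of level $n$ has dimension at
least about $q_v^{n/8}$. We prove this by the familiar method of counting the
conjugates of a character of an abelian congruence quotient, as in
\cite{LM,LL}; see also \cite{BM}. At each place, at least half of
$\mathbb{C}[P/H]$ has the full level of $H$. Averaging gives
Theorem~\ref{t:level} (Section~\ref{s:level}).

\item A maximal lattice determines a semisimple group scheme, with centre
$\mu$, over a ring $A$ of $S$-integers. The group $H^1(A,\mu)$ bounds the
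index of the principal arithmetic subgroup, and $H^2(A,\mu)$ bounds the number
of group schemes. One exact sequence estimates both. This replaces the
case-by-case index bounds, the Hasse principle and the class number estimate
used in \cite{SG} (Section~\ref{s:max}). The strategy goes back to
\cite{BP,Be}. The classification of group schemes by $H^2$ and the resolution
of $\mu$ by induced tori are known devices; see \cite{Ha67,BKS,BK}.

\item By the first two steps, a lattice of covolume at most $x$ contains a
principal congruence subgroup that has index $x^{O(1)}$ in a maximal lattice.
The trivial bound on the number of intermediate subgroups finishes the upper
bound (Section~\ref{ss:upper}).

\item For the lower bound we use subspaces of a congruence quotient, following
Shalev \cite{Sh} and \cite{SG}, but only those that come from subrings. The
subring can be read off from the traces of the lattice, an invariant that goes
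back to Vinberg \cite{Vi}. So there is no need to count conjugating elements
(Section~\ref{ss:lower}).
\end{enumerate}

\section{Notation and preliminaries.}\label{s:prelim}

Constants implied by $\ll$, $\gg$ and $O(\cdot)$ depend only on $K$, $\bG_0$
and the Haar measure. We write $r$ for the absolute rank, $d$ for the
dimension, $\Delta$ for the Dynkin diagram and $m$ for the determinant of the
Cartan matrix. Thus $d\ge3r$, $m\le r+1$, and $m$ is the order of the centre
as a group scheme. A bar denotes the adjoint group. Cohomology is fppf
cohomology, which agrees with \'etale cohomology for smooth groups.

\subsection{Function fields.}

A global function field $k$ has $q_k$ constants, genus $g_k$ and class number
$h_k$. Put $D_k=q_k^{2g_k-2}$. A place $v$ has completion $k_v$, valuation
ring $\cO_v=\F_v[[t]]$ and residue field $\F_v$ of order $q_v$. For an
effective divisor $\fa=\sum n_vv$ put $N\fa=\prod q_v^{n_v}$. For a finite set
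$S$ of places put $NS=\prod_{v\in S}q_v$.

\begin{lem}\label{l:fields}
Let $q=q_k\ge5$ and $g=g_k$.
\begin{enumerate}
\item $h_k\le q^{3/2}D_k^{3/4}$.
\item At most $2^{g+1}y^2$ effective divisors of $k$ have norm at most $y$.
\item At most $q^{(4g+5)^2}$ function fields have genus $g$ and constant
field $\F_q$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Riemann hypothesis for curves, $h_k\le(1+\sqrt q)^{2g}\le q^{3g/2}$ and
\[
\sum_{\fa}(N\fa)^{-2}=\zeta_k(2)
\le\frac{(1+q^{-3/2})^{2g}}{(1-q^{-1})(1-q^{-2})}\le2^{g+1}.
\]
This gives the first two parts. For the third, let $n=4g+3$. There are places
of degrees $n$ and $n+1$ \cite[Corollary 5.2.10]{St}. By Riemann--Roch they
are the pole divisors of functions $y$ and $z$. The degrees $[k:\F_q(y)]=n$
and $[k:\F_q(z)]=n+1$ are coprime, so $k=\F_q(y,z)$. Hence $k$ is determined
by a polynomial over $\F_q$ of degree at most $n+1$ in each of two variables.
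\end{proof}

\subsection{Parahoric subgroups.}\label{ss:parahoric}

Let $\bG$ be a simply connected, absolutely almost simple $k$-group. We use
the following facts of Bruhat--Tits theory \cite{Ti}. There are at most
$2^{r+1}$ conjugacy classes of parahoric subgroups $P_v$ in $\bG(k_v)$. Each
$P_v$ is its own normalizer. It equals $\cP_v(\cO_v)$ for a smooth affine
model $\cP_v$ with connected fibres, whose formation commutes with unramified
base change. We call $P_v$ \emph{hyperspecial} if $\cP_v$ is semisimple. In
that case $\cP_v$ is quasi-split, it splits over an unramified extension, and
the normalizer of $P_v$ in $\overline\bG(k_v)$ is $\overline\cP_v(\cO_v)$.

Let $P_v(n)$ be the kernel of reduction modulo $t^n$, with $P_v(0)=P_v$. For a
product $P=\prod P_v$ put $P(\fa)=\prod P_v(n_v)$. A smooth connected affine
group of dimension $d$ over $\F_q$ has at most $(q+1)^d$ points, so
\begin{equation}\label{e:size}
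[P:P(\fa)]\le (N\fa)^{2d}.
\end{equation}

\subsection{Arithmetic lattices.}\label{ss:facts}

Let $v_0$ be a place at which $\bG$ is isotropic. A family of parahoric
subgroups $(P_v)_{v\ne v_0}$ is \emph{coherent} if $P=\prod_{v\ne v_0}P_v$ is
an open subgroup of the group $\bG(\mathbb{A}^{v_0})$ of adelic points away
from $v_0$. Then $\Lambda=\bG(k)\cap P$ is a lattice in $\bG(k_{v_0})$. We
quote five results.

\begin{itemize}
\item[(A)] \emph{Strong approximation and Harder's theorem}
\cite{Pr77,Ma,Ha75}. The group $\bG(k)$ is dense in $\bG(\mathbb{A}^{v_0})$,
and $H^1(k,\bG)$ is trivial.

\item[(B)] \emph{Arithmeticity} \cite{Ma,Ve},
\cite[Propositions 1.2 and 1.4]{BP}. Every lattice in $G$ lies in a maximal
one. For a maximal lattice $\Gamma$ there are $k$, $v_0$, $\bG$, a coherent
family $(P_v)$, and identifications $k_{v_0}=K$ and $\bG_K=\bG_0$, such that
$\Gamma=N_G(\Lambda)$. Moreover, the image of $\Gamma$ in $\overline\bG(K)$
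lies in $\overline\bG(k)$.

\item[(C)] \emph{Prasad's formula}
\cite[Theorem 3.7 and Proposition 2.10(iv)]{Pr89}. In the setting of (B), let
$l/k$ be the extension corresponding to a longest Galois orbit in $\Delta$, so
that $[l:k]\le3$. Let $D_{l/k}=D_l/D_k^{[l:k]}$, the norm of its discriminant.
Then
\[
\vol(G/\Lambda)=c_G\,\tau_k(\bG)\,D_k^{d/2}D_{l/k}^{s/2}\prod_{v\ne v_0}e_v .
\]
Here $c_G>0$ depends only on $G$ and the measure, $s$ is given below, and all
$e_v>1$. If $v$ is unramified in $l$ and $P_v$ is not hyperspecial, then
$e_v\ge q_v^{r+1}/(q_v+1)$.

\item[(D)] \emph{The congruence kernel} \cite[Theorems 2 and 3]{PR}. If CSP
and MP hold for $\bG$, then the $\{v_0\}$-congruence kernel is trivial. With
(A), this means that every subgroup of finite index $n$ in $\Lambda$ has the
form $\Lambda\cap H$, where $H$ is open of index $n$ in $P$.

\item[(E)] \emph{Abstract automorphisms} \cite{BT}. As $p\ge5$, every
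automorphism $\theta$ of $G$ is the composite of the map induced by a field
automorphism $\sigma$ of $K$ and a $K$-isomorphism
${}^\sigma\bG_0\to\bG_0$. In particular $\tr\Ad\theta(g)=\sigma(\tr\Ad g)$.
\end{itemize}

\noindent
Let $b$ be the number of Galois orbits in $\Delta$ with more than one element.
For inner forms $l=k$ and $b=s=0$. For outer forms the values are
\[
\begin{array}{c|ccc}
 & b & s & m\\ \hline
{}^2\mathrm{A}_r & \lfloor r/2\rfloor & b(2b+3) & r+1\\
{}^2\mathrm{D}_r,\ {}^{3}\mathrm{D}_4,\ {}^{6}\mathrm{D}_4 & 1 & 2r-1 & 4\\
{}^2\mathrm{E}_6 & 2 & 26 & 3
\end{array}
\]
All we need from the table is that outer forms satisfy
\begin{equation}\label{e:table}
b\ge1,\qquad s\ge5b,\qquad m\le5^b .
\end{equation}

\section{Level versus index.}\label{s:level}

\subsection{Representations of a parahoric subgroup.}

In this subsection we fix a place and omit it from the notation. So
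$\cO=\F[[t]]$, $q=|\F|$ and $P=\cP(\cO)$. Let $\fg=\Lie\cP$. Since $\cP$ is
smooth, for $1\le j\le i$ there is an isomorphism
\begin{equation}\label{e:layer}
P(i)/P(i+j)\simeq\fg/t^j\fg ,
\end{equation}
under which conjugation by $P$ becomes the adjoint action. It is functorial in
the group scheme. Hence, if $g\in P(i)$ corresponds to $X\in\fg/t^i\fg$, then
\begin{equation}\label{e:Ad}
\Ad g\equiv1+t^i\ad X\pmod{t^{2i}}.
\end{equation}
We write $[\fg,\fg]$ for the additive span of the brackets, which is an
$\cO$-module.

\begin{lem}\label{l:perfect}
We have $[\fg,\fg]\supseteq t^c\fg$ for an integer $c\ge0$ depending only on
$p$ and the absolute type. If $P$ is hyperspecial, then $[\fg,\fg]=\fg$.
\end{lem}

\begin{proof}
By faithful flatness we may extend scalars to $\overline\F_p[[t]]$. The Lie
algebra of a split simply connected group is spanned by the elements
$X_\alpha=\frac12[H_\alpha,X_\alpha]$ and $H_\alpha=[X_\alpha,X_{-\alpha}]$,
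so it is perfect. This proves the second claim. It also shows that the generic
fibre of $\fg$ is always perfect, so each individual $\fg$ admits some $c$.

It remains to see that only finitely many $\fg$ occur. Over
$\overline\F_p((t))$ the group is quasi-split, by Steinberg's theorem. It is
therefore determined by a homomorphism from the Galois group to $\Aut\Delta$.
The order of $\Aut\Delta$ divides $6$, so this homomorphism factors through
the tame quotient, which is procyclic. Thus there are finitely many groups of
the given type, and each has finitely many conjugacy classes of parahoric
subgroups.
\end{proof}

\begin{lem}\label{l:fixed}
If $P$ is hyperspecial, then $\cP(\F)$ fixes no nontrivial character of the
additive group $\fg/t\fg$.
\end{lem}

\begin{proof}
Characters correspond to $\F$-linear forms. Let $\ell$ be an invariant form,
and extend it linearly over $\overline\F$. Choose a Borel subgroup $TU$ of
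$\cP_\F$, with $T$ and $U$ defined over $\F$.

We claim that every root $\alpha$ is nontrivial on $T(\F)$. Otherwise $\alpha$
factors through the Lang isogeny of $T$. This means that
$\alpha=q\sigma(\lambda)-\lambda$ for a weight $\lambda$, where $\sigma$ is an
isometry of the root system. Then $|\lambda|\le|\alpha|/(q-1)\le|\alpha|/4$.
For each Weyl conjugate $\beta$ of $\alpha$, the integer
$\langle\lambda,\beta^\vee\rangle$ has absolute value at most $1/2$, so it
vanishes. These $\beta$ span the root space, so $\lambda=0$, which is absurd.

By the claim, $\ell$ vanishes on all root spaces. Take a regular unipotent
element $u\in U(\F)$, so that its coordinate $u_\alpha$ at each simple root
$\alpha$ is nonzero. Modulo root spaces, $\Ad(u)X_{-\alpha}$ equals
$u_\alpha H_\alpha$. Hence $u_\alpha\ell(H_\alpha)=\ell(X_{-\alpha})=0$. The
$H_\alpha$ span $\Lie T$, so $\ell=0$.
\end{proof}

The \emph{level} of a continuous irreducible complex representation of $P$ is
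the least $n\ge0$ for which it is trivial on $P(n)$.

\begin{prop}\label{p:dim}
If $\pi$ has level $n$, then $\dim\pi\ge q^{n/8-c-1}$. If $P$ is hyperspecial,
then $\dim\pi\ge q^{n/8}$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{e:dim}
\dim\pi\ge q^{\lfloor n/4\rfloor-c},
\end{equation}
where we may take $c=0$ if $P$ is hyperspecial. We may assume $n\ge4$. Put
$j=\lfloor n/2\rfloor$ and $i=\lceil j/2\rceil$. By \eqref{e:layer}, the
restriction of $\pi$ to $P(n-j)$ contains a character $\chi$ of $\fg/t^j\fg$
that is nontrivial on $t^{j-1}\fg$. It also contains all the $P(i)$-conjugates
of $\chi$. By \eqref{e:Ad} these are the characters
\[
Y\longmapsto\chi(Y)\,\chi(t^i[X,Y]),\qquad X\in\fg .
\]
Their number is $[\fg:M]$, where
\[
M=\{X\in\fg:\ \chi(t^i[X,Y])=1\text{ for all }Y\in\fg\}.
\]
Since $[aX,Y]=[X,aY]$ for $a\in\cO$, the group $M$ is an $\cO$-submodule.
Write $[\fg:M]=q^e$. Then $t^e\fg\subseteq M$, so $\chi$ is trivial on
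$t^{i+e}[\fg,\fg]\supseteq t^{i+e+c}\fg$. It follows that
$e\ge j-i-c=\lfloor n/4\rfloor-c$. This proves \eqref{e:dim} and the first
claim.

Now let $P$ be hyperspecial. For $n\ge4$ we have $\lfloor n/4\rfloor\ge n/8$,
so only $1\le n\le3$ remains. As $(q-1)/2\ge q^{3/8}$, it suffices to show
that $\dim\pi\ge(q-1)/2$. Every nontrivial complex representation of the
quasisimple group $\cP(\F)$ has dimension at least $(q-1)/2$ \cite{LS}. This
settles $n=1$. If $n\ge2$, then $\pi$ contains a nontrivial character of
$P(n-1)/P(n)\simeq\fg/t\fg$, together with its $\cP(\F)$-orbit. By
Lemma~\ref{l:fixed}, the permutation representation on this orbit is
nontrivial. So the orbit has at least $(q-1)/2$ elements.
\end{proof}

\subsection{Proof of Theorem~\ref{t:level}.}

Let $n_v\ge0$ be least with $P_v(n_v)\subseteq H$, and put $\fa=\sum n_vv$.
Since $H$ is open, this sum is finite and $P(\fa)\subseteq H$. Decompose the
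permutation representation into irreducibles:
\[
V=\mathbb{C}[P/H]=\bigoplus_iV_i,\qquad V_i=\bigotimes_v\pi_{i,v}.
\]
Let $n_{i,v}$ be the level of $\pi_{i,v}$. Put $w_i=\dim V_i/\dim V$, so that
$\sum w_i=1$.

Suppose $n_v\ge1$. The subgroup $Q=P_v(n_v-1)$ is normal in $P$ and is not
contained in $H$. Therefore
\[
\dim V^Q=[P:QH]\le\tfrac12\dim V .
\]
On the other hand, $V^Q$ is the sum of those $V_i$ for which $n_{i,v}<n_v$.
Hence $\sum_iw_in_{i,v}\ge n_v/2$. This also holds trivially when $n_v=0$. By
Proposition~\ref{p:dim},
\begin{align*}
\log[P:H]\ \ge\ \sum_iw_i\log\dim V_i
&\ \ge\ \frac18\sum_v\sum_iw_in_{i,v}\log q_v-(c+1)\log NS\\
&\ \ge\ \frac1{16}\log N\fa-(c+1)\log NS .
\end{align*}
This is the theorem, with $c_0=16(c+1)$. \qed

\section{Counting maximal lattices.}\label{s:max}

\subsection{The group scheme of a maximal lattice.}

Let $\Gamma$ be a maximal lattice, with $k$, $v_0$, $\bG$, $(P_v)$, $\Lambda$
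and $l$ as in (B) and (C). The constant field of $k$ embeds in $K$, so
$q_k,q_l\ll1$ and $D_k\gg1$.

Let $S$ consist of $v_0$ and the finitely many places where $P_v$ is not
hyperspecial. Let $A$ be the ring of $S$-integers of $k$. The models $\cP_v$
for $v\notin S$ glue to a semisimple simply connected $A$-group scheme $\cG$
with generic fibre $\bG$. Denote its centre by $\mu$.

By \cite[XXIV.3]{SGA3}, $\cG$ is an inner twist of the quasi-split group
$\cG^*$ attached to a homomorphism $\pi_1(\Spec A)\to\Aut\Delta$, and the
centre of $\cG^*$ is also $\mu$. The action of $\pi_1(\Spec A)$ on the
vertices of $\Delta$ defines a finite \'etale $A$-algebra $B$ of rank $r$,
with
\[
B\otimes_Ak=k^a\times l^b,\qquad a+b[l:k]=r .
\]
Let $T$ be a maximal torus in a Borel subgroup of $\cG^*$. The character
groups of $T$ and $T/\mu$ have bases indexed by $\Delta$ and permuted
accordingly, namely the fundamental weights and the simple roots. So both tori
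are isomorphic to $R_{B/A}(\mathrm{GL}_1)$. We obtain an exact sequence
\[
1\longrightarrow\mu\longrightarrow T\stackrel{\kappa}{\longrightarrow}T
\longrightarrow1,
\]
in which $\kappa$ acts on characters by the Cartan matrix. By Shapiro's lemma,
its cohomology sequence is
\begin{equation}\label{e:long}
B^\times\stackrel{\kappa}{\to}B^\times\to H^1(A,\mu)\to\Pic B
\stackrel{\kappa}{\to}\Pic B\to H^2(A,\mu)\to\Br B .
\end{equation}
This holds whether or not $\mu$ is smooth.

\begin{lem}\label{l:coh}
Put $h=(D_k^{\,r}D_{l/k}^{\,b})^{3/4}$. Then
\[
[\Gamma:\Lambda]\le m\,|H^1(A,\mu)|\ll m^{|S|}h
\qquad\text{and}\qquad |H^2(A,\mu)|\ll m^{r|S|}h .
\]
\end{lem}

\begin{proof}
By (A), $P_v$ is the closure of $\Lambda$ in $\bG(k_v)$. So the image of
$\Gamma$ in $\overline\bG(k)$ normalizes every $P_v$. By
Section~\ref{ss:parahoric}, this image lies in $\overline\cG(A)$, and
$\Gamma\cap\bG(k)=\Lambda$. The kernel of the homomorphism
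$\Gamma\to\overline\cG(A)\to H^1(A,\mu)$ is therefore $\mu(K)\Lambda$. This
gives the first inequality. For the others we estimate the terms of
\eqref{e:long}.

\emph{Picard group.} Each factor of $B$ is the ring of $S$-integers in $k$ or
$l$, and the places above $v_0$ have bounded degree. By Lemma~\ref{l:fields},
\[
|\Pic B|\ll h_k^ah_l^b\ll(D_k^aD_l^b)^{3/4}=h .
\]

\emph{Brauer group.} By the Brauer--Hasse--Noether theorem, $\Br B$ embeds in
a sum of copies of $\mathbb{Q}/\Z$, one for each place of $B\otimes_Ak$ above
$S$. There are at most $r|S|$ such places. Since $m$ kills $H^2(A,\mu)$, its
image in $\Br B$ has at most $m^{r|S|}$ elements.

\emph{Units.} Extend each $v\in S$ to a place of the splitting field of $T$,
and let $\tilde v$ be the corresponding $\Z$-valued valuation. Consider
\[
B^\times=T(A)\longrightarrow X_*(T)^S,\qquad
y\longmapsto\bigl(\chi\mapsto\tilde v(\chi(y))\bigr)_{v\in S}.
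\]
This map commutes with $\kappa$. Its kernel consists of constants, so it has
bounded order. Let $L$ be its image. The index $[L:\kappa L]$ is the absolute
value of the determinant of $\kappa$ on $L$. That determinant divides the
determinant on $X_*(T)^S$, which is $m^{|S|}$. Hence
$[B^\times:\kappa B^\times]\ll m^{|S|}$.
\end{proof}

\subsection{A lower bound on the covolume.}

For the rest of Section~\ref{s:max} we assume the Weil conjecture. Divide
$S\setminus\{v_0\}$ into the set $S'$ of places unramified in $l$ and the set
$S''$ of ramified places. Note that $NS''\le D_{l/k}$.

\begin{prop}\label{p:vol}
$\vol(G/\Gamma)\gg D_k\cdot D_{l/k}^{3/4}\cdot NS'$.
\end{prop}

\begin{proof}
Since $q_v\ge5$ and $r\ge2$, for $v\in S'$ we have
\[
e_v\ge\tfrac56\,q_v^{\,r}\ge(r+1)q_v\ge mq_v .
\]
By \eqref{e:table}, $m^{|S''|}\le(NS'')^b\le D_{l/k}^{\,b}$. This also holds
for inner forms, where $S''$ is empty. Dividing the formula in (C) by the
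bound for $[\Gamma:\Lambda]$ in Lemma~\ref{l:coh}, we get
\[
\vol(G/\Gamma)\gg D_k^{\,d/2-3r/4}\cdot D_{l/k}^{\,s/2-7b/4}\cdot NS' .
\]
The first exponent is at least $3r/4>1$. For outer forms the second is at
least $3/4$, by \eqref{e:table}. For inner forms $D_{l/k}=1$.
\end{proof}

\begin{cor}\label{c:bounds}
We have $\vol(G/\Gamma)\gg1$. If $\vol(G/\Gamma)\le x$ and $x\ge2$, then
\[
NS,\ \ [\Gamma:\Lambda],\ \ |H^2(A,\mu)|\ \le\ x^{O(1)}
\qquad\text{and}\qquad g_k,\ \ |S|\ \ll\ \log x .
\]
\end{cor}

\begin{proof}
Each of the three factors in Proposition~\ref{p:vol} is $\gg1$, so each is
$\ll x$. This bounds $g_k$, $h$ and $NS\ll D_{l/k}\,NS'$. Since
$5^{|S|}\le NS$, it also bounds $|S|$. Now apply Lemma~\ref{l:coh}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:max}.}

By (A), $\cG(A)$ is dense in $\prod_{v\in S\setminus\{v_0\}}\bG(k_v)$.
Conjugation by $\cG(A)$ therefore moves $(P_v)_{v\in S\setminus\{v_0\}}$ to
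any other family in the same local conjugacy classes, and it preserves $P_v$
for $v\notin S$. So the pair $(\bG(k_{v_0}),\Gamma)$ is determined up to
isomorphism by $k$, $S$, $v_0$, $\cG$ and these conjugacy classes. Hence the
same data determine the equivalence class of $\Gamma$ in $G$. We count the
data for $\vol(G/\Gamma)\le x$, using Corollary~\ref{c:bounds}.

\begin{enumerate}
\item There are at most $F(O(\log x))$ choices for $k$.

\item There are $x^{O(1)}$ choices for $S$ and $v_0\in S$, by
Lemma~\ref{l:fields}(2).

\item There are $x^{O(1)}$ choices for $\cG^*$. Indeed, $|\Aut\Delta|$ divides
$6$, so a homomorphism $\pi_1(\Spec A)\to\Aut\Delta$ factors through the tame
fundamental group. That group is topologically generated by
$2g_k+\sum_{v\in S}\deg v+1\ll\log x$ elements \cite[XIII.2.12]{SGA1}.

\item Given $\cG^*$, there are at most $|H^2(A,\mu)|\le x^{O(1)}$ choices for
$\cG$. To see this, let $\xi\in H^1(A,\overline{\cG^*})$ be a class defining
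$\cG$. By twisting \cite[IV.4.3.4]{Gi}, the fibre of
$H^1(A,\overline{\cG^*})\to H^2(A,\mu)$ through $\xi$ is an image of
$H^1(A,\cG)$. So it suffices to show that every $\cG$-torsor is trivial. Such
a torsor has a $k$-point by Harder's theorem. It has an $\cO_v$-point for
every $v\notin S$, by Lang's theorem and Hensel's lemma. By strong
approximation it then has a $k$-point that is integral at every $v\notin S$,
that is, an $A$-point.

\item There are at most $2^{(r+1)|S|}\le x^{O(1)}$ choices for the conjugacy
classes of the $P_v$ with $v\in S\setminus\{v_0\}$.
\end{enumerate}

\noindent
Multiplying these numbers gives the first inequality of the theorem. The
second follows from Lemma~\ref{l:fields}(3). \qed

\section{Counting all lattices.}

\subsection{The upper bound of Theorem~\ref{t:main}.}\label{ss:upper}

By Corollary~\ref{c:bounds}, a lattice of covolume at most $x$ has index
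$O(x)$ in a maximal lattice $\Gamma$ of covolume at most $x$. In view of
Theorem~\ref{t:max}, it suffices to show that each such $\Gamma$ has at most
$x^{O(\log x)}$ subgroups $\Gamma'$ of index $O(x)$.

By (D), $\Gamma'\cap\Lambda=\Lambda\cap H$ for an open subgroup $H$ of index
$O(x)$ in $P$. By Theorem~\ref{t:level} and Corollary~\ref{c:bounds},
$\Gamma'$ contains
\[
\Lambda(\fa):=\Lambda\cap P(\fa)\qquad
\text{for some $\fa$ with }N\fa\le x^{O(1)} .
\]
By Lemma~\ref{l:fields}(2) there are $x^{O(1)}$ such divisors $\fa$. For each
of them, \eqref{e:size} and Corollary~\ref{c:bounds} give
\[
y:=[\Gamma:\Lambda(\fa)]\le[\Gamma:\Lambda]\,(N\fa)^{2d}\le x^{O(1)} .
\]
Adjoining a new element to a subgroup at least halves its index. So any group
between $\Lambda(\fa)$ and $\Gamma$ is generated by $\Lambda(\fa)$ and
$\lfloor\log_2y\rfloor$ of its $y$ cosets, with repetitions allowed. There are
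thus at most $y^{\log_2y}\le x^{O(\log x)}$ such groups. \qed

\subsection{The lower bound of Theorem~\ref{t:main}.}\label{ss:lower}

None of the three hypotheses is used in this subsection.

We first recall why $\bG_0$ has a global form. Write $K=\F((z))$, and let $E$
be the separable algebraic closure of $\F(z)$ in $K$. Embed the automorphism
group of the split form of $\bG_0$, which is smooth, in some $\mathrm{GL}_N$,
and let $Z$ be the quotient variety. By Hilbert's Theorem 90, the $K$-forms
correspond to the $\mathrm{GL}_N(K)$-orbits in $Z(K)$. These orbits are open,
since the orbit maps are smooth. By Hensel's lemma $Z(E)$ is dense in $Z(K)$.
So $\bG_0$ descends to $E$, and hence to a group $\bG$ over a finite extension
$k\subset K$ of $\F(z)$. As $k$ is dense in $K$, we have $K=k_{v_0}$ for a
place $v_0$.

By Chebotarev's theorem, $\bG$ splits at some place $w\ne v_0$. Fix a coherent
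family $(P_v)$ with $P_w=\mathcal{H}(\cO_w)$, where $\mathcal{H}$ is the
simply connected Chevalley group scheme over $\Z$ of the given type. Let
$\Lambda=\bG(k)\cap\prod P_v$. For an open subring $R$ of $\cO_w=\F_w[[t]]$,
define the lattice
\[
\Lambda_R=\Lambda\cap\mathcal{H}(R).
\]
Let $A_R$ be the subring of $k$ generated by $1$ and the traces
$\tr\Ad\gamma$ for $\gamma\in\Lambda_R$.

\begin{lem}\label{l:trace}
The closure of $A_R$ in $k_w$ is $R$, and the field of fractions of $A_R$
is $k$.
\end{lem}

\begin{proof}
Suppose $P_v$ is hyperspecial. Then $\cP_v$ is quasi-split, and its highest
root $\alpha$ is Galois invariant. So $\alpha$ gives a homomorphism
$\phi:\mathrm{SL}_2\to\cP_v$ over $\cO_v$. For $v=w$ we take $\phi$ to be
defined over $\Z$. Since $\alpha$ is long,
$|\langle\beta,\alpha^\vee\rangle|\le1$ for all roots $\beta\ne\pm\alpha$.
Restricting to diagonal matrices, we find that $\tr\Ad\phi(g)=f(\tr g)$ for a
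monic quadratic $f\in\Z[X]$ depending only on the root system. Every element
$y$ of a ring is the trace of a matrix in $\mathrm{SL}_2$ of that ring, and
\begin{equation}\label{e:f}
f(y+1)-f(y)\in2y+\Z .
\end{equation}

By strong approximation, $\Lambda_R$ is dense in $\mathcal{H}(R)$. So the
closure of $A_R$ in $k_w$ contains $f(R)$, and by \eqref{e:f} it contains $R$.
The reverse inclusion holds because the adjoint representation of
$\mathcal{H}$ is defined over $\Z$.

In particular, the field of fractions $k'$ of $A_R$ is infinite, so $k/k'$ is
a finite extension. Choose a place $u$ of $k'$ such that every $v\mid u$ is
different from $v_0$ and $w$ and has $P_v$ hyperspecial. Then $\Lambda_R$ is
dense in $\prod_{v\mid u}P_v$. By \eqref{e:f} again, the closure of $k'$ in
$\prod_{v\mid u}k_v=k\otimes_{k'}k'_u$ contains $\prod_{v\mid u}\cO_v$. This
closure is the one-dimensional subspace $k'_u$. Being open, it is the whole
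space, so $k'=k$.
\end{proof}

Suppose that $\theta(\Lambda_R)=\Lambda_{R'}$ for an automorphism $\theta$ of
$G$. By (E), $A_{R'}=\sigma(A_R)$ for an automorphism $\sigma$ of $K$. By
Lemma~\ref{l:trace}, $\sigma$ preserves $k$, and $R'$ is determined by $R$ and
$\sigma|_k$. The automorphism group of a global function field is finite. So
at most $|\Aut k|$ rings $R$ give lattices in any one equivalence class.

Now take $R=\F_w+W+t^{2n}\cO_w$, where $W$ is an $\F_w$-subspace of the span
of $t^n,\dots,t^{2n-1}$. This is a ring, because
$W\cdot W\subseteq t^{2n}\cO_w$. There are at least
$q_w^{\lfloor n/2\rfloor^2}$ such rings. Since $\mathcal{H}(R)$ contains
$P_w(2n)$, inequality \eqref{e:size} gives $[\Lambda:\Lambda_R]\le q_w^{4dn}$.
Therefore
\[
\rho_x(G)\ \ge\ \frac{q_w^{\lfloor n/2\rfloor^2}}{|\Aut k|}
\qquad\text{whenever}\qquad x\ge q_w^{4dn}\vol(G/\Lambda).
\]
The data $k$, $w$ and $\Lambda$ were chosen in terms of $G$ alone. Taking the
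largest admissible $n$ gives $\rho_x(G)\ge x^{C\log x}$ for all large $x$.
This completes the proof of Theorem~\ref{t:main}. \qed

\subsection{Appendix: table of notation.}
\[
\begin{array}{l|l}
r,\ d,\ \Delta,\ m & \text{absolute rank, dimension, Dynkin diagram, order of the centre}\\
q_k,\ g_k,\ h_k,\ D_k & \text{number of constants, genus, class number, } q_k^{2g_k-2}\\
N\fa,\ NS & \text{norm of a divisor, norm of a finite set of places}\\
l,\ D_{l/k},\ b,\ s & \text{invariants of the Galois action on $\Delta$ (Section~\ref{ss:facts})}\\
P_v,\ \cP_v,\ P_v(n) & \text{a parahoric subgroup, its model, its congruence subgroups}\\
\Gamma,\ \Lambda & \text{a maximal lattice, its principal arithmetic subgroup}\\
S,\ A & \text{$v_0$ and the non-hyperspecial places, the ring of $S$-integers}\\
\cG,\ \cG^*,\ \mu & \text{the model over $A$, its quasi-split inner form, their centre}\\
B,\ \kappa & \text{the \'etale $A$-algebra of $\Delta$, the isogeny given by the Cartan matrix}\\
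\Lambda_R,\ A_R & \text{the lattice attached to a subring $R$, its trace ring}
\end{array}
\]

\end{document}
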